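# Limit laws for transient random walks in Dirichlet environment on $\mathbb Z^d$, $d\ge 2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the random walk in an i.i.d. Dirichlet environment on $\mathbb Z^d$, $d\ge2$, with arbitrary weights of non-zero drift and trapping exponent $\kappa\le 2$. We prove that its hitting times, suitably normalized, converge to a $\kappa$-stable process in almost every fixed environment, and we give a formula for the scale parameter. No ballisticity condition is assumed. To our knowledge, the planar case and the critical case $\kappa=2$ are new even under the annealed law, and the quenched statement is new in every dimension.

## 1. Introduction

Kesten, Kozlov and Spitzer [9] proved that the hitting times of a transient random walk in random environment on $\mathbb Z$ have stable limits under the annealed law. Enriquez, Sabot and Zindy [7] gave another proof in the zero speed regime, which identifies the limit. They reduce the hitting time to the time spent in a few deep, well separated valleys. The time spent in one valley is a geometric number of failed attempts to leave it, and its tail factorizes into a depth term and terms describing the surroundings. Averaging over the environment is essential in dimension one: Peterson and Zeitouni [13] showed that this regime has no quenched limit law.

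In higher dimension, the natural model for such a theorem is the Dirichlet environment, whose annealed law is that of the directed edge reinforced random walk; see the survey [18]. The walk is directionally transient whenever its weights have non-zero drift [17, 22]. Its strongest finite traps are single edges, governed by an explicit exponent $\kappa$ [21].

For $d\ge3$, Sabot [16] and Bouchet [3] constructed invariant measures for the environment viewed from the particle. Building on them, Poudevigne [14] obtained the annealed stable limit for $\kappa<1$ and the first order for $\kappa=1$. Perrel [11] treated $1<\kappa<2$, again annealed and for $d\ge3$, under Sznitman's condition $(T)$. For $\kappa>2$, a quenched central limit theorem holds under a condition of the same type [5].

In the plane, the invariant measure has been constructed under condition $(T')$ [12], and we know of no stable limit theorem. The recent preprint [10] derives positive speed from directional transience, but it assumes uniform ellipticity, which Dirichlet environments lack.

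We prove the analogue of the Kesten–Kozlov–Spitzer theorem for every $d\ge2$, every non-zero drift and every $\kappa\le2$. In contrast with dimension one, it holds in almost every environment.

The proof follows the scheme of [7], with edges in place of valleys. The main difficulty is that there is no potential, so nothing obviously prevents large regions from returning the walk to a trap many times. We use two consequences of Sabot's time reversal lemma: a flux of walkers cannot be focused on a few sites of a hyperplane, and a walk cannot avoid a dense net of large connected sets. Together they show that regeneration blocks are small in space. They also show that each distant site is visited with small quenched probability, which makes the quenched law concentrate.

Several ingredients are borrowed. The flow estimate of Lemma 2 is a variant of those in [15, 16]. The normalized exit probabilities of a trap and the exponent $\kappa'$ appear in [21, 14], and escape along disjoint paths is used in [4]. The passage from annealed to quenched limits by a variance bound goes back to [2], and its martingale form to [1]. For biased walks among heavy-tailed conductances, quenched stable limits were obtained in [8, 6].

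Section 2 states the results. Sections 3 and 4 control the geometry of the path, Sections 5 and 6 treat the traps, and Sections 7 to 9 derive the limit laws.

## 2. Notations and main results

Let $e_1,\dots,e_d$ be the canonical basis, put $e_{i+d}=-e_i$, and fix weights $\alpha_1,\dots,\alpha_{2d}>0$ with sum $\bar\alpha$. Under $P$, the vectors $(\omega(x,x+e_i))_{i\le 2d}$, $x\in\mathbb Z^d$, are independent and Dirichlet distributed with these parameters. A directed edge $e$ goes from $\underline e$ to $\overline e$, and has weight $\alpha_e$ and transition probability $\omega_e$.

We write $P^x_\omega$ for the law of the Markov chain $(X_n)$ started at $x$, and $P_\omega=P_\omega^0$. The joint law of $\omega$ and of the chain started at $0$ is $\mathbb P$. Throughout, $d\ge2$ and
$$d_\alpha:=\sum_{i=1}^{2d}\alpha_ie_i\neq0 .$$
By symmetry we assume $\alpha_1>\alpha_{1+d}$.

The *level* of $x$ is $\ell(x)=x\cdot e_1$. Let $H_A=\inf\{n\ge0:X_n\in A\}$, and let $\tau(k)$ be the hitting time of level $k$. Set
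$$\kappa_i=2\bar\alpha-\alpha_i-\alpha_{i+d},\qquad \kappa=\min_{1\le i\le d}\kappa_i .$$

A time $n\ge1$ is a *regeneration time* if $\ell(X_j)<\ell(X_n)\le\ell(X_{j'})$ for all $j<n\le j'$. These times are denoted by $\sigma_1<\sigma_2<\cdots$. Put
$$\bar{\mathbb P}=\mathbb P(\,\cdot\mid\tau(-1)=\infty),\qquad \mu=\bar{\mathbb E}[\ell(X_{\sigma_1})].$$

We now describe the scale parameter. For $T=\{x,x+e_i\}$, let $\partial T$ be the set of the $4d-2$ edges leaving $T$, and define
$$\varepsilon_T=\sum_{e\in\partial T}\omega_e,\qquad \eta_e=\frac{\omega_e}{\varepsilon_T},\qquad q_T=\sum_{e\in\partial T}\eta_e\,P_\omega^{\overline e}(H_T=\infty).$$
Let $P^T$ be the law under which $\eta$ is Dirichlet with parameters $(\alpha_e)_{e\in\partial T}$, independently of the environment off $T$, which keeps its law. With $T_i=\{0,e_i\}$ and
$$\nu_{i,k}=\sum_{y:\,\ell(y)=-k}P^y_\omega(H_{T_i}<\infty),$$
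set
$$C_\alpha=2^\kappa\sum_{i\le d:\ \kappa_i=\kappa}\frac{\Gamma(\bar\alpha)^2}{\Gamma(\alpha_i)\Gamma(\alpha_{i+d})}\;\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}E^{T_i}\big[\nu_{i,k}\,q_{T_i}^{-\kappa}\big].\tag{2.1}$$

For $\kappa\le 2$, let $\mathcal S$ be the Lévy process with $E[e^{-\lambda\mathcal S(t)}]=e^{tC_\alpha\psi(\lambda)}$ for $\lambda>0$. The function $\psi$ and the normalizing sequences are as follows, where $\gamma_{\rm E}$ is Euler's constant.

| | $a_n$ | $b_n$ | $\psi(\lambda)$ |
|---|---|---|---|
| $\kappa<1$ | $n^{1/\kappa}$ | $0$ | $-\Gamma(1-\kappa)\lambda^\kappa$ |
| $\kappa=1$ | $n$ | $n\,\bar{\mathbb E}[\sigma_1\wedge n]/\mu$ | $\lambda(\log\lambda+\gamma_{\rm E})$ |
| $1<\kappa<2$ | $n^{1/\kappa}$ | $n\,\bar{\mathbb E}[\sigma_1]/\mu$ | $-\Gamma(1-\kappa)\lambda^\kappa$ |
| $\kappa=2$ | $\sqrt{n\log n}$ | $n\,\bar{\mathbb E}[\sigma_1]/\mu$ | $\lambda^2/2$ |

**Theorem 1.** *Let $d\ge2$, $d_\alpha\ne0$ and $\kappa\le2$. For $P$-almost every $\omega$, under $P_\omega$,*
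$$\Big(\frac{\tau(\lfloor nt\rfloor)-tb_n}{a_n}\Big)_{t\ge0}\longrightarrow(\mathcal S(t))_{t\ge0}$$
*in the sense of finite-dimensional distributions. The same convergence holds under $\mathbb P$.*

The theorem rests on the following tail estimate, valid for all $\kappa>0$.

**Theorem 2.** *Let $d\ge2$ and $d_\alpha\neq0$. The limits in (2.1) exist, $0<C_\alpha<\infty$, and*
$$\bar{\mathbb P}(\sigma_1>t)\sim\mu\,C_\alpha\,t^{-\kappa},\qquad t\to\infty.$$

**Corollary 1.** *Let $\mathbf u=d_\alpha/(d_\alpha\cdot e_1)$. For $P$-almost every $\omega$, the following hold under $P_\omega$.*

1. *If $\kappa<1$, then $(n^{-\kappa}X_{\lfloor nt\rfloor})_{t\ge0}$ converges in law, locally uniformly, to $(\mathcal S^{-1}(t)\,\mathbf u)_{t\ge0}$, where $\mathcal S^{-1}$ is the inverse subordinator.*
2. *If $\kappa=1$, then $\frac{\log n}{n}X_n\to\mathbf u/C_\alpha$ in probability.*
3. *If $1<\kappa\le2$, then $v=\mu/\bar{\mathbb E}[\sigma_1]$ is positive, and $(X_n-nv\mathbf u)/a_n$ converges in law to $-v^{1+1/\kappa}\mathcal S(1)\,\mathbf u$.*

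**Remark.** In (2.1), $\nu_{i,k}$ measures the access to a trap and $q_T$ the chance of leaving it for good. Unlike the one-dimensional Dirichlet constant of [7], $C_\alpha$ is not obtained in closed form.

In what follows, $|x|$ is the sup norm, $B(x,r)$ is the corresponding box and $B_r=B(0,r)$. We write $\mathcal F_k=\sigma(\omega(x,\cdot):\ell(x)<k)$. We denote by $G(x)$ the quenched expected number of visits to $x$ starting from $x$, and by $G_B(x)$ the same quantity for the walk killed outside $B$.

Constants $c,C$ may change from line to line. A quantity is *negligible* in $r$ if it is $O(r^{-M})$ for every $M$.

## 3. Regeneration and time reversal

### 3.1. Quoted results

**(Q1)** (Tournier [22, Corollary 1], after [17].) $\mathbb P$-almost surely, $X_n/|X_n|\to d_\alpha/|d_\alpha|$, and $X_n\cdot l\to+\infty$ whenever $l\cdot d_\alpha>0$.

**(Q2)** (Sznitman and Zerner [20, Section 1]; see also [14] for this setting.) For such $l$, $\mathbb P(X_n\cdot l\ge0\ \forall n)>0$. All $\sigma_j$ are finite. Condition on $\sigma_1,\dots,\sigma_j$, on the path up to $\sigma_j$ and on the environment below level $\ell(X_{\sigma_j})$. Then the remaining path and environment, seen from $X_{\sigma_j}$, have the law of the path and of the environment on $\{\ell\ge0\}$ under $\bar{\mathbb P}$.

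**(Q3)** (Sabot [15, Lemma 1]; see [18, Section 3].) Consider a Dirichlet environment on a finite, strongly connected directed graph. Suppose that at each vertex $x$ the total incoming weight equals the total outgoing weight $\alpha_x$. If $\pi$ is the invariant probability, then
$$\check\omega(y,x)=\pi(x)\omega(x,y)/\pi(y)$$
is a Dirichlet environment on the reversed graph, each edge keeping its weight. In particular, the quenched probability that the walk from $x$ first returns to $x$ through a given edge $e$ has law $\mathrm{Beta}(\alpha_e,\alpha_x-\alpha_e)$.

With $\sigma_0=0$, the pieces of path on $[\sigma_j,\sigma_{j+1}]$ are called *blocks*. Such a block *owns* the levels in $[\ell(X_{\sigma_j}),\ell(X_{\sigma_{j+1}}))$, and the first block also owns the negative levels. All visits to a level occur in the block that owns it.

### 3.2. The flux through a hyperplane

For $\ell(z)\ge\ell(y)$, let $\Pi(y,z)$ be the $P^y_\omega$-probability of first reaching level $\ell(z)$ at $z$, without having gone below $\ell(y)$. Put
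$$\gamma_k(z)=\sum_{y:\,\ell(y)=\ell(z)-k}\Pi(y,z).$$

**Lemma 1.** *For every $p$, $\sup_{k\ge0}E[\gamma_k(0)^p]<\infty$.*

*Proof.* Let $k\ge1$ and let $p$ be an integer. Take $U=\{-k,\dots,-1\}\times\{-N,\dots,N\}^{d-1}$. Glue its complement into one vertex $\partial$, keeping all the edges that enter or leave $U$. Multiple edges can be removed by subdividing them. This graph satisfies the hypothesis of (Q3).

The probability of returning to $\partial$ through $e=(-e_1,0)$ is therefore $\mathrm{Beta}(\alpha_1,\alpha_\partial-\alpha_1)$. Its conditional expectation given the environment in $U$ is at least
$$\frac{\alpha_1}{\alpha_\partial}\sum_{y\in U:\,\ell(y)=-k}P^y_\omega(X\text{ leaves }U\text{ through }e).$$
By Jensen's inequality, the $p$-th moment of this sum is at most $\alpha_1^{-p}\alpha_1(\alpha_1+1)\cdots(\alpha_1+p-1)$. Let $N\to\infty$. ∎

### 3.3. Good shells

Given $R$, identify $B_{10R}$ with part of a discrete torus of side $100R$ carrying an i.i.d. Dirichlet environment. Let $\pi$ be the invariant probability on the torus, and $\pi_A$ its geometric mean over a set $A$.

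**Lemma 2.** *There are $c_0,C_0>0$, depending only on the weights, with the following property. Suppose that $A,A'\subset B_{3R}$ have at least $K$ points each, and that $A\cup A'$ has diameter at most $r\in[2,6R]$. Then*
$$E[(\pi_A/\pi_{A'})^p]\le r^{C_0p^2}\qquad\text{for }0\le p\le c_0\sqrt K.$$

*Proof.* Choose independently and uniformly $y'\in A'$, $y\in A$, and a point $z$ in a box of radius $r$ centered in $A$. Join $y'$ to $z$, and $z$ to $y$, by lattice paths that stay within bounded distance of straight segments. Let $\theta_e$ be the expected number of uses of the edge $e$.

Given $y'$, the first leg uses an edge at distance $u$ from $y'$ with probability at most $C(1+u)^{1-d}$. The same holds for the second leg and $y$. Hence
$$\sum_e\theta_e^2\le C\log r,\qquad \max_e\theta_e\le CK^{1/d-1}\le CK^{-1/2}.$$
Writing $\check e$ for the reversal of $e$, we have
$$\log(\pi_A/\pi_{A'})=\sum_e\theta_e(\log\omega_e-\log\check\omega_{\check e}).$$
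By (Q3), $\log\omega_e$ and $\log\check\omega_{\check e}$ have the same mean, so both may be centered. Each of the two families is independent from site to site and has exponential moments near $0$. By Cauchy–Schwarz, the desired expectation is at most $\exp(Cp^2\sum_e\theta_e^2)$ as soon as $p\max_e\theta_e$ is small enough. ∎

Fix an integer $K\ge3$. The shell $D_r(x)=\{y:|y-x|=r\}$ is connected, since $d\ge2$. Let
$$W_r(x)=\prod_{e:\,\underline e\in D_r(x)}\omega_e^{-1},\qquad W(x)=\min_{K\le r\le2K}W_r(x),$$
and let $D(x)$ be a shell achieving the minimum. The variables $W_r(x)$, $K\le r\le 2K$, are independent and have a finite moment of order $a=\frac12\min_i\alpha_i$. Therefore
$$P(W(x)>t)\le C_Kt^{-aK}.\tag{3.1}$$
Any simple path in $D(x)$ has probability at least $1/W(x)$, so
$$W(x)^{-1}\le\pi(y)/\pi_{D(x)}\le W(x),\qquad y\in D(x).\tag{3.2}$$

Finally, $D(x)$ and $D(x+Ke_i)$ always intersect. For instance, if $K\le r\le r'\le2K$, then $(K-r')e_1+re_2$ lies in $D_r(0)\cap D_{r'}(Ke_1)$.

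**Lemma 3.** *For every $M$ there is $\delta\in(0,1/10)$ such that, for large $R$ and $w=\lfloor R^\delta\rfloor$, the following holds with probability at least $1-R^{-M}$.*

*Let $h:\mathbb Z^d\to[0,1]$ be subharmonic for $\omega$ on $B_R$, and let $t\ge0$. If every box $B(z,w)$, $z\in B_R$, meets an infinite connected subset of $\{h\le t\}$, then*
$$h(0)\le t+e^{-\sqrt R}.$$

*Proof.* Put $p=20(M+2d+2)$. Choose $K$ with $p\le c_0\sqrt K$ and $p<aK$. Then choose $\delta\le1/(C_0p^2)$ with $\delta(d+1)<1/20$.

Let $\mathcal D$ be the union of the shells $D(x)$, $x\in K\mathbb Z^d\cap B_{2R}$. Apply (3.1), (3.2), and Lemma 2 to all deterministic pairs of shells. Markov's inequality and a union bound give, with probability at least $1-R^{-M}$:

* $\omega_e\ge R^{-1/20}$ whenever $\underline e\in\mathcal D$;
* $\pi(y)\le R^{3/20}\pi(y')$ for $y,y'\in\mathcal D$ with $|y-y'|\le2w$;
* $\pi(y)\le R^C\pi(y')$ for all $y,y'\in\mathcal D$.

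Let $\hat p$ be the transition matrix of the torus walk observed on $\mathcal D$. It leaves $\pi|_{\mathcal D}$ invariant and dominates $\omega$ between neighbors. Its jumps from $B_R$ have length at most $3K$, because each site lies strictly inside the shell attached to its nearest center.

The function $f=(h-t)^+$ satisfies $\hat pf\ge f$ on $\mathcal D\cap B_{R-3K}$. At such sites,
$$\sum_{y'}\hat p(y,y')(f(y')-f(y))^2\le\hat p(f^2)(y)-f(y)^2 .$$
Let $\mathcal E(r)$ be the sum of the left side, weighted by $\pi(y)$, over $\mathcal D\cap B_r$. Let $m(r)=\sum_{\mathcal D\cap B_r}\pi f^2$. Invariance of $\pi$ gives
$$\mathcal E(r)\le m(r+3K)-m(r).\tag{3.3}$$

An infinite connected set crosses every shell surrounding one of its points. Hence each $y\in\mathcal D\cap B_{R/2}$ is joined to a zero of $f$ by a simple path in $\mathcal D\cap B(y,2w)$ of length at most $Cw$. Apply Cauchy–Schwarz along these paths. Each edge is used by at most $Cw^d$ of them, so for $r\le R/2$,
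$$m(r)\le Cw^{d+1}R^{1/5}\,\mathcal E(r+2w)\le R^{1/4}\big(m(r+3w)-m(r)\big).$$
Iterating gives $m(2K)\le e^{-R^{0.6}}m(R/2)$. By the third property above, $\max_{D(0)}f\le e^{-\sqrt R}$. The maximum principle gives the same bound at $0$. ∎

## 4. The size of a regeneration block

Let $\rho=\max_{n\le\sigma_1}|X_n|$ be the radius of the first block.

**Proposition 1.** *The variable $\rho$ has moments of all orders under $\mathbb P$, and hence under $\bar{\mathbb P}$.*

### 4.1. Preparatory lemmas

Let $I_w=\{0,e_2,\dots,(w-1)e_2\}$. The next lemma plays the role of Sznitman's estimates on atypical quenched exit distributions [19].

**Lemma 4.** *Fix an integer $Q\ge1$. Outside an event of probability negligible in $w$, some $y\in I_w$ satisfies*
$$P^y_\omega\big(\tau(w^Q)<\tau(-1)\big)\ge w^{-1/2}.$$

*Proof.* For $\ell(x)=k$, put $\phi_k(x)=\sum_{y\in I_w}\Pi(y,x)$ and $Z_k=\sum_x\phi_k(x)$. These variables are $\mathcal F_k$-measurable, $Z_k$ is nonincreasing, and $Z_0=w$. It suffices to show that $Z_{w^Q}\ge\sqrt w$.

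We have $\phi_k\le\gamma_k$. By translation invariance within a level,
$$P\big(\max_x\phi_k(x)>w^{1/4}\big)\le E\sum_x\phi_k(x)\mathbf 1_{\{\gamma_k(x)>w^{1/4}\}}=w\,E\big[\gamma_k(0);\gamma_k(0)>w^{1/4}\big].\tag{4.1}$$
By Lemma 1, this is negligible uniformly in $k$.

Let $\zeta$ be the first $k$ such that $Z_k<\sqrt w$ or $\max\phi_k>w^{1/4}$. For $k<\zeta$, the probability vector $\phi_k/Z_k$ has entries at most $w^{-1/4}$. This has two consequences.

First, $Z_{k+1}\ge\sum_x\phi_k(x)\omega(x,x+e_1)$. Hoeffding's inequality gives $c_1\in(0,1)$ such that
$$P(k<\zeta,\ Z_{k+1}<c_1Z_k)\le e^{-cw^{1/4}}.\tag{4.2}$$

Second, let $g(x)$ be the $P^x_\omega$-probability of never going below $\ell(x)$. Its mean $\bar g$ is positive, and by (Q1),
$$\inf_jZ_j\ge\sum_x\phi_k(x)g(x).$$
The restriction of $g$ to level $k$ is independent of $\mathcal F_k$. Moreover $\mathrm{Cov}(g(0),g(x))\to0$ as $|x|\to\infty$, since $g$ is a bounded factor of an i.i.d. field. Chebyshev's inequality therefore gives deterministic numbers $\chi_w\to0$ such that
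$$P\big(\inf_jZ_j<\tfrac12\bar gZ_k\,\big|\,\mathcal F_k\big)\le\chi_w\qquad\text{on }\{k<\zeta\}.$$
Let $k_0=0$, and let $k_{i+1}$ be the first $k>k_i$ with $Z_k<\frac12\bar gZ_{k_i}$. These are stopping times, so $P(k_i<\zeta)\le\chi_w^i$.

Discard the events in (4.1) and (4.2) for $k\le w^Q$, and suppose that $Z_{w^Q}<\sqrt w$. Then $\zeta\le w^Q$ and $Z_\zeta<\sqrt w$. If $i$ is the last index with $k_i<\zeta$, we also have $Z_\zeta\ge(c_1\bar g/2)^{i+1}w$. Thus $i\ge c\log w$. This has probability at most $\chi_w^{c\log w}$, which is negligible. ∎

**Lemma 5.** *For large $L$, the $\mathbb P$-probability that $|X_n|$ reaches $L^3$ before the walk leaves $\{|\ell|<L\}$ is at most $e^{-cL}$.*

*Proof.* Let $l=e_1+\beta e_j$, where $e_j\perp e_1$ and $\beta>0$ is so small that $l\cdot d_\alpha>0$. By (Q1) and (Q2), there are constants $C,C'$ for which the event
$$\{0\le X_n\cdot l\le C\ell(X_n)+C'\ \text{ for all }n\}$$
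has positive probability $c$. This event uses only the environment in $\{x\cdot l\ge0\}$.

When $X\cdot l$ first reaches $iL^2$, the half-space ahead is unexplored. The translated event then has conditional probability $c$. On that event, the walk leaves the slab before $X\cdot l$ reaches $(i+1)L^2$. To reach $X\cdot e_j\ge L^3$ inside the slab, the walk must pass at least $\beta L/2$ such thresholds. Sum over $j$. ∎

### 4.2. Proof of Proposition 1

Let $\Lambda=\{x:|\ell(x)|<L,\ |x|<L^3\}$. For $x\in\Lambda$, let $h(x)$ be the quenched probability of leaving $\Lambda$ through level $-L$. Extend $h$ by $1$ on $\{\ell\le-L\}$ and by $0$ elsewhere.

Then $h$ is subharmonic on $\{\ell>-L\}$. For $t<1$, every component of $\{h\le t\}$ is infinite, by the minimum principle in $\Lambda$. Put $m_k=\sup_{\ell(x)\ge k}h(x)$.

Fix $M$, and take $R=\lfloor\sqrt L\rfloor$ and $w$ as in Lemma 3. Choose $Q$ with $w^Q\ge2L$. Outside an event of probability $CL^{3d}R^{-M}$, the conclusions of Lemmas 3 and 4 hold around every site of $B_{2L^3}$.

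Let $k\ge-L$, and let $x\in\Lambda$ satisfy $\ell(x)\ge k+3R$. For each $z\in B(x,R)$, Lemma 4 provides $y\in z+I_w$ with $h(y)\le(1-w^{-1/2})m_k$. Lemma 3, applied around $x$, yields
$$m_{k+3R}\le(1-w^{-1/2})m_k+e^{-\sqrt R}.$$
After $\lfloor L/3R\rfloor$ iterations, $h(0)$ is negligible in $L$. Since $M$ is arbitrary, Lemma 5 gives that
$$\mathbb P(\tau(-L)<\tau(L))\ \text{ is negligible in }L.\tag{4.3}$$

Let $U$ be the highest level reached before $\tau(-1)$. Apply the quenched Markov property at $\tau(L)$, use Lemma 5, and sum over the possible positions at that time. This gives
$$\mathbb P(L\le U<2L,\ \tau(-1)<\infty)\le e^{-cL}+CL^{3d}\,\mathbb P(\tau(-L)<\tau(L)).$$
So $U$ has all moments conditionally on $\tau(-1)<\infty$.

To find the first regeneration, one tries level $1$. After each failure, one tries the level just above the current maximum. Each trial takes place in an unexplored half-space. Hence $\ell(X_{\sigma_1})-1$ is a sum of a geometric number of independent copies of $U+1$ conditioned on $\tau(-1)<\infty$, and it has all moments. Finally,
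$$\mathbb P(\rho\ge L^3)\le\mathbb P(\ell(X_{\sigma_1})\ge L)+\mathbb P(\tau(-L)<\tau(L))+e^{-cL},$$
which is negligible. ∎

### 4.3. Hitting and escape probabilities

**Lemma 6.** *For every $p$, the variables $\sum_{y:\,\ell(y)=k}P^y_\omega(H_0<\infty)$, $k\in\mathbb Z$, are bounded in $L^p(P)$.*

*Proof.* Sites at or below the starting level are visited only during the first block. So, for $\ell(x)\le\ell(y)$,
$$\|P^y_\omega(H_x<\infty)\|_p\le\mathbb P(\rho\ge|x-y|)^{1/p}.\tag{4.4}$$
For $j\geq0$, put $A_j(z)=\sum_{\ell(y)=\ell(z)+j}P^y_\omega(H_z<\infty)$. By (4.4), $\|A_j(0)\|_p$ is finite and negligible in $j$. This settles the nonnegative levels.

For a start at level $-k<0$, decompose according to the lowest level $-k-j$ visited before level $0$. The sum to be bounded is at most
$$\sum_{j\ge0}\ \sum_{\ell(z')=0}V_j(z')\,P^{z'}_\omega(H_0<\infty),\qquad V_j(z')=\sum_{\ell(z)=-k-j}A_j(z)\Pi(z,z').$$
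Hölder's inequality in $z$, followed by Cauchy–Schwarz, gives
$$E[V_j(z')^p]\le E\Big[\sum_zA_j(z)^{2p}\Pi(z,z')\Big]^{1/2}E\big[\gamma_{k+j}(z')^{2p-1}\big]^{1/2}\le C\|A_j(0)\|_{2p}^p.$$
The last step uses Lemma 1, and translation invariance to turn the sum over $z$ into a sum over $z'$. Conclude with (4.4) and the inequalities of Hölder and Minkowski. ∎

**Lemma 7.** *For every $M$ there is $c>0$ such that, for large $|x|$,*
$$P\big(P_\omega(H_x<\infty)>|x|^{-c}\big)\le|x|^{-M}.$$

*Proof.* Let $h(y)=P^y_\omega(H_x<\infty)$ and $R=|x|-1$. The function $h$ is harmonic on $B_R$. It is superharmonic everywhere, so all components of its sublevel sets are infinite.

Take $w$ from Lemma 3 with exponent $M+1$. By Lemma 6, outside an event of negligible probability, the sum of $h$ over each level in $[-R,R]$ is at most $\sqrt w$. Every segment $z+I_w$, $z\in B_R$, then contains a site where $h\le w^{-1/2}$. Lemma 3 gives $h(0)\le w^{-1/2}+e^{-\sqrt R}$. ∎

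**Lemma 8.** *For every $p$, if $K$ is large enough, then*
$$\Xi:=\max_{y\in D(0)}P^y_\omega(H_{B_2}=\infty)^{-1}\in L^p(P).$$

*Proof.* By the last-exit decomposition, some site of $D(0)$ has probability at least $1/\sum_{y\in D(0)}G(y)$ of never returning to $D(0)$. A walk that never returns cannot enter $B_2$. Moving first along the shell to that site, we get
$$\Xi\le W(0)\sum_{y\in D(0)}G(y).$$
By (3.1), it suffices to show that $\max_{D(0)}G$ has any prescribed moment when $K$ is large.

Let $R\ge4K$ and $y\in D(0)$, and use the torus of Section 3.3. Let $h$ be the probability of hitting $y$ before leaving $B_R$. Invariance of $\pi$ gives
$$\frac{\pi(y)}{G_{B_R}(y)}=\frac12\sum_e\pi(\underline e)\,\omega_e\,(h(\overline e)-h(\underline e))^2.$$
The shells $D(jKe_1)$, $0\le j\le\lceil R/K\rceil$, contain a simple path from $y$ to $B_R^c$ with at most $CR$ edges. Cauchy–Schwarz along this path gives
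$$G_{B_R}(y)\le2\sum_{e\in\text{path}}\frac{\pi(y)}{\pi(\underline e)\omega_e}.$$
For $\underline e\in D(x)$, the summand is at most
$$W(0)\,W(x)^2\max_{K\le r,r'\le2K}\frac{\pi_{D_r(0)}}{\pi_{D_{r'}(x)}}.$$
By (3.1) and Lemma 2, $\|\max_{D(0)}G_{B_R}\|_{2p}\le CR^C$ once $K$ is large.

Let $R^*$ be the smallest $R\ge4K$ such that $P^z_\omega(H_y<\infty)\le\frac12$ whenever $y\in B_{2K}$ and $|z|=R+1$. Its tail is negligible by Lemma 7. The Markov property gives $G(y)\le2G_{B_{R^*}}(y)$ for $y\in B_{2K}$. Sum over the values of $R^*$ and apply Cauchy–Schwarz. ∎

## 5. Reduction to a single trap

Given a large $t$, call an undirected edge $T$ *deep* if $\varepsilon_T\le t^{-3/4}$. Let $\Theta_T$ be the total time the walk spends on the two endpoints of $T$. Call $T$ *active* if the walk crosses it in both directions. Both endpoints of an active edge are owned by the same block.

Let $N(t,u)$ be the number of deep active edges of the first block with $\Theta_T>u$.

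**Proposition 2.** *For every $\lambda\in(\frac12,1)$, as $t\to\infty$,*
$$\bar{\mathbb E}[N(t,t)]-o(t^{-\kappa})\le\bar{\mathbb P}(\sigma_1>t)\le\bar{\mathbb E}[N(t,\lambda t)]+o(t^{-\kappa}).$$

### 5.1. Preparatory estimates

Put $\kappa'=\kappa+\bar\alpha-\max_{i\le d}(\alpha_i+\alpha_{i+d})$. Since $d\ge2$, we have $\kappa'>\kappa$.

**Lemma 9.** *For $0<s<\kappa'$, both $E[q_T^{-s}]$ and $E^T[q_T^{-s}]$ are finite.*

*Proof.* We may assume $0\in T$. Some edge of $\partial T$ has $\eta_e\ge1/(4d)$. Summing over the finitely many possibilities, we may fix its head $z$. Let $T'=T\cup\{z\}$. The edges leaving $T'$ have total weight $\kappa(T')\ge\kappa'$.

Extend each edge $e$ leaving $T'$ in a straight line until it reaches $D_{2K}(0)$. These paths share no directed edge, do not return to $T'$, and meet $D(0)$. Let $u_e$ be the product of the transition probabilities along the path starting with $e$. If $\underline e\in T$, replace its first factor by $\eta_e$. Then
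$$4d\,\Xi\,q_T\ge\max_eu_e\ge\prod_eu_e^{\alpha_e/\kappa(T')}.$$

All edges of the path starting with $e$ have weight $\alpha_e$. When the product is raised to the power $-s'$, with $s<s'<\kappa'$, each Dirichlet coordinate therefore has an exponent strictly greater than minus its parameter. The resulting expectation is finite under $P^T$. It is also finite under $P$, because $\eta_e\ge\omega_e/2$.

The variable $\Xi$ has the same law under both measures. Hölder's inequality and Lemma 8 finish the proof. ∎

Let $T$ be parallel to $e_i$. Pass to the variables $(\varepsilon_T,\eta)$ in the product of the two Dirichlet densities. On $\{\varepsilon_T\le\frac12\}$, their law is
$$c_i\,(1+O(\varepsilon))\,\varepsilon^{\kappa_i-1}d\varepsilon\;P^T(d\eta),\qquad c_i=\frac{\Gamma(\bar\alpha)^2}{\Gamma(\alpha_i)\Gamma(\alpha_{i+d})\Gamma(\kappa_i)},\tag{5.1}$$
where the error is uniform in $\eta$.

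Fix $s\in(\kappa,\kappa')$. By (5.1), Lemma 9 and Markov's inequality, for $u\le\frac12$ and $r\ge1$,
$$P(\varepsilon_T\le u)\le Cu^\kappa,\qquad P(\varepsilon_T>u,\ \varepsilon_Tq_T<1/r)\le Cu^{\kappa-s}r^{-s}.\tag{5.2}$$

Given $x$, choose a neighbor $y$ with $\omega(x,y)\ge1/(2d)$, and let $T=\{x,y\}$. The probability of never returning to $x$ is at least $\omega(x,y)\varepsilon_Tq_T$, so
$$G(x)\le\frac{2d}{\varepsilon_Tq_T}.\tag{5.3}$$
Taking $u$ of order $1/r$ in (5.2), we get $P(G(x)>r)\le Cr^{-\kappa}$.

Under $P_\omega$, the number of visits to $x$ is dominated by a geometric variable of mean $G(x)$. Proposition 1 and a union bound over $B_{t^b}$, with $b>0$ arbitrarily small, now give
$$\mathbb P(\sigma_1>t)\le t^{-\kappa+o(1)}.\tag{5.4}$$

Finally, from either endpoint of $T$, the walk immediately goes back and forth along $T$ with probability at least $1-\varepsilon_T$. Making one such trial at every second visit, we obtain, for any starting point $z$,
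$$P^z_\omega(\Theta_T>u,\ T\text{ not active})\le\varepsilon_T^{\lfloor u/2\rfloor}.\tag{5.5}$$

### 5.2. Proof of Proposition 2

Fix a small $b>0$ and let $B=B_{t^b}$. Consider the following events.

* $A_1$: $\rho\le t^b$.
* $A_2$: at most one deep edge meets $B$.
* $A_3$: each site of $B$ that belongs to no deep edge is visited at most $t^{1-2db}$ times.
* $A_4$: each deep edge $T$ that meets $B$ and has $\Theta_T>t/2$ is active.

The complements of $A_1$ and $A_4$ have negligible probability, by Proposition 1 and (5.5).

Two distinct deep edges are disjoint, since a site has at most one transition probability above $\frac12$. By independence, $P(A_2^c)\le Ct^{2db-3\kappa/2}$.

For $A_3$, use (5.3) and (5.2) with $u=t^{-3/4}$. The probability that one of the sites concerned has $G(x)>t^{1-3db}$ is at most
$$Ct^{-\kappa-(s-\kappa)/4+db(1+3s)}.$$
If there is no such site, $A_3$ fails with negligible probability.

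Thus, for $b$ small enough, $A=\bigcap_iA_i$ satisfies $\bar{\mathbb P}(A^c)\le Ct^{-\kappa-c}$. On $A$, the first block spends at most $Ct^{1-db}$ steps outside a single deep edge. Hence, on $A$ and for large $t$,
$$N(t,t)\le\mathbf 1_{\{\sigma_1>t\}}\le N(t,\lambda t).$$
Since $N(t,t)\le C\rho^d$, Hölder's inequality and Proposition 1 show that $A^c$ contributes $o(t^{-\kappa})$. ∎

## 6. The time spent in a deep trap: proof of Theorem 2

Fix $\lambda\in(\frac12,1]$. For $i\le d$ and $k\ge0$, define
$$f_{i,k}(t)=\sum_{x:\,\ell(x)=k}\mathbb P\big(x+T_i\text{ is deep and active},\ \Theta_{x+T_i}>\lambda t\big).$$
Each edge counted here belongs to one block. Whether it is counted depends only on that block and on the environment at the levels it owns. By (Q2), Proposition 1 and the renewal-reward theorem,
$$F_i(t):=\lim_{n\to\infty}\frac1n\sum_{k<n}f_{i,k}(t)\ \text{ exists, and }\ \bar{\mathbb E}[N(t,\lambda t)]=\mu\sum_{i\le d}F_i(t).\tag{6.1}$$

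*Step 1: failed attempts to leave the trap.* Let $T=T_i$ be deep, and write $\varepsilon=\varepsilon_T$ and $q=q_T$. Observe the walk at its successive visits to $T$. From an endpoint $z$, it leaves $T$ forever with probability
$$\sum_{e\in\partial T:\ \underline e=z}\omega_eP^{\overline e}_\omega(H_T=\infty).$$
These two probabilities add up to $\varepsilon q$. From either endpoint, the next visit is to the other endpoint with probability at least $1-\varepsilon$.

The probability of leaving forever within two visits therefore lies between $(1-\varepsilon)\varepsilon q$ and $(1+\varepsilon)\varepsilon q$. Uniformly over $z\in T$ and over environments in which $T$ is deep, it follows that
$$P^z_\omega(\Theta_T>\lambda t)=\exp\big(-\tfrac12\lambda t\,\varepsilon q\,(1+o(1))\big).\tag{6.2}$$

*Step 2: integration over the depth.* Translate each edge in the definition of $f_{i,k}$ to $T_i$, and apply the Markov property at $H_{T_i}$. The entrance probabilities add up to $\nu_{i,k}$, which does not depend on the environment on $T_i$. By (5.1), (5.5) and (6.2), up to a negligible error,
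$$f_{i,k}(t)=(c_i+o(1))\,E^{T_i}\Big[\nu_{i,k}\int_0^{t^{-3/4}}\varepsilon^{\kappa_i-1}e^{-\lambda t\varepsilon q(1+o(1))/2}\,d\varepsilon\Big].$$
All errors are uniform in $k$. Lemmas 6 and 9 and Hölder's inequality give
$$\sup_kE^{T_i}[\nu_{i,k}\,q^{-s}]<\infty .\tag{6.3}$$

If $\kappa_i>\kappa$, the bound $\varepsilon^{\kappa_i-\kappa}\le t^{-3(\kappa_i-\kappa)/4}$ shows that $\sup_kf_{i,k}(t)=o(t^{-\kappa})$.

If $\kappa_i=\kappa$, the integral equals
$$(1+o(1))\Big(\frac2{\lambda tq}\Big)^\kappa\Big(\Gamma(\kappa)-O\big((t^{1/4}q)^{\kappa-s}\big)\Big).$$
By (6.3), uniformly in $k$,
$$t^\kappa f_{i,k}(t)\longrightarrow\lambda^{-\kappa}\,2^\kappa\,\Gamma(\kappa)\,c_i\,E^{T_i}[\nu_{i,k}\,q^{-\kappa}].$$

*Step 3: conclusion.* The last convergence is uniform in $k$, and the Cesàro limit in (6.1) exists for each $t$. Hence the Cesàro limits in (2.1) exist, and the two limits can be exchanged:
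$$t^\kappa\,\bar{\mathbb E}[N(t,\lambda t)]\longrightarrow\lambda^{-\kappa}\mu\,C_\alpha .$$
The constant is finite by (6.3). It is positive because $q\le1$ and $E[\nu_{i,k}]\ge1$, the walk visiting every nonnegative level. Apply Proposition 2 and let $\lambda\uparrow1$. ∎

## 7. Concentration of the quenched law

From now on, $\kappa\le2$. Fix $t_1,\dots,t_m>0$ and $\theta\in\mathbb R^m$. Put $n_r=\lfloor nt_r\rfloor$, $N=\max_rn_r$, and
$$\Phi=\exp\Big(\frac{\mathrm i}{a_n}\sum_r\theta_r\tau(n_r)\Big).$$

**Proposition 3.** *There is $c>0$, depending only on the weights, such that $\mathrm{Var}_P(E_\omega[\Phi])=O(n^{-c})$.*

*Proof.* *Step 1: block estimates.* Let $\Delta_k$ and $\rho_k$ be the duration and the radius of the block owning level $k$. Put $\beta_k=(\Delta_k/a_n)\wedge1$.

For a nonnegative functional $F$ of a block, sum over the level at which the block starts and use (Q2). This gives
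$$\mathbb E[F(\text{block owning }k)]\le\mathbb E[F(\text{first block})]+\bar{\mathbb E}[\rho\,F(\text{first block})].$$
Thus $\rho_k$ has all its moments bounded uniformly in $k$. By (5.4), Hölder's inequality and $\kappa\le2$, for every $p$,
$$\sup_k\mathbb E[\rho_k^p\beta_k^2]\le n^{-1+o(1)}.\tag{7.1}$$

For $k\in\mathbb Z$, let
$$\varphi(k)=\bar{\mathbb E}\exp\Big(\frac{\mathrm i}{a_n}\sum_r\theta_r\,\tau\big((n_r-k)^+\big)\Big).$$
Since $\tau(j+1)-\tau(j)\le\Delta_j$ for $j\geq 0$, (7.1) yields
$$\delta_n:=\sup_k|\varphi(k+1)-\varphi(k)|\le n^{-1/2+o(1)}.$$
So (7.1) remains true with $\beta_k$ replaced by $\xi_k=\beta_k+\rho_k\delta_n$.

*Step 2: the influence of one site.* Let $Y_k=\mathbb E[\Phi\mid\mathcal F_{k+1}]$. Use the orthogonality of martingale increments, then the Efron–Stein inequality within each level. This gives
$$\mathrm{Var}_P(E_\omega[\Phi])\le\sum_{k<N}\ \sum_{\ell(x)=k}E|Y_k-Y^x|^2,\tag{7.2}$$
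where $Y^x$ is any $\mathcal F_{k+1}$-measurable variable that does not depend on $\omega(x,\cdot)$.

Let $\Phi_u$ be obtained from $\Phi$ by replacing each $\tau(n_r)$ with $\tau(n_r)\wedge u$. We choose
$$Y^x=\mathbb E\big[\mathbf 1_{\{H_x\ge\tau(N)\}}\Phi+\mathbf 1_{\{H_x<\tau(N)\}}\Phi_{H_x}\,\varphi(k)\,\big|\,\mathcal F_{k+1}\big].$$
This involves only the walk stopped at $x$, so it does not depend on $\omega(x,\cdot)$.

Let $\sigma$ be the time at which the block owning $k$ ends. The information available at $\sigma$, in the sense of (Q2), includes $\mathcal F_{k+1}$ and the event $\{H_x<\tau(N)\}$. Given that information, the expectation of $\Phi$ is $\Phi_\sigma\,\varphi(\ell(X_\sigma))$.

If $x$ is visited, then $\sigma-H_x\le\Delta_k$ and $\ell(X_\sigma)-k\le2\rho_k$. Therefore
$$|Y_k-Y^x|\le C\,\mathbb E[\mathbf 1_{\{H_x<\infty\}}\xi_k\mid\mathcal F_{k+1}].$$
Jensen's inequality, followed by Cauchy–Schwarz under $P_\omega$, gives
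$$E|Y_k-Y^x|^2\le C\,E\Big[P_\omega(H_x<\infty)\,E_\omega\big[\mathbf 1_{\{H_x<\infty\}}\xi_k^2\big]\Big].$$

*Step 3: summation.* Put $h_k=\sup_{\ell(x)=k}P_\omega(H_x<\infty)$. The block owning $k$ visits at most $C\rho_k^d$ sites. All levels $k\le0$ are owned by the first block, and $h_0=1$. So (7.2) is at most
$$C\sum_{k=0}^{N-1}\mathbb E[h_k\,\rho_k^d\,\xi_k^2].$$
The terms with $k<\sqrt n$ contribute at most $n^{-1/2+o(1)}$.

Lemma 7 with $M=d+10$ gives $c'>0$ such that $P(h_k>k^{-c'})\le Ck^{-10}$. By Cauchy–Schwarz on this exceptional event, each remaining term is at most $n^{-c'/2}n^{-1+o(1)}+Ck^{-5}$. Summing over $\sqrt n\le k<N$ proves the proposition. ∎

## 8. Proof of Theorem 1

Let $\mathsf m_n=\bar{\mathbb E}[\sigma_1\wedge a_n]$ and $r_n=\sqrt{n\log\log n}$. In each of the four regimes, Theorem 2 gives
$$r_n\mathsf m_n=o(a_n),\qquad\bar{\mathbb E}[(\sigma_1\wedge a_n)^2]\le Ca_n^2/n.\tag{8.1}$$
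Let $J(n)$ be the number of regeneration levels up to $n$, so that $\sigma_{J(n)}\le\tau(n)<\sigma_{J(n)+1}$. By Proposition 1 and the law of the iterated logarithm,
$$J(n)=n/\mu+O(r_n)\qquad\mathbb P\text{-a.s.},\tag{8.2}$$
with a deterministic constant for all large $n$.

*Step 1: the annealed limit.* Apply the classical limit theorem for i.i.d. sums with regularly varying tails. By (Q2) and Theorem 2, the finite-dimensional distributions of $(\sigma_{\lfloor nt/\mu\rfloor}-tb_n)/a_n$ converge to those of $\mathcal S$.

For $\kappa<2$, the Lévy measure of the limit is $C_\alpha\kappa x^{-\kappa-1}dx$ on $(0,\infty)$. For $\kappa=2$, its variance at time $1$ is
$$\lim_{n\to\infty}\frac n{\mu a_n^2}\,\bar{\mathbb E}[(\sigma_1\wedge a_n)^2]=C_\alpha .$$

By (8.2), $|\tau(\lfloor nt\rfloor)-\sigma_{\lfloor nt/\mu\rfloor}|$ is eventually bounded by the total duration of $O(r_n)$ blocks with deterministic indices. By (8.1), this is $o(a_n)$ in probability. The annealed statement follows.

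*Step 2: the quenched limit along a subsequence.* Let $n_j=j^Q$, where $Q\ge3$ is an integer with $Qc>1$ and $c$ is given by Proposition 3. Fix $t_1,\dots,t_m$.

For each $\theta$, Proposition 3 and the Borel–Cantelli lemma give $E_\omega[\Phi]-\mathbb E[\Phi]\to0$ almost surely along $(n_j)$. By Fubini's theorem, for almost every $\omega$ this holds for almost every $\theta$. That suffices for Lévy's continuity theorem. So the quenched convergence holds along $(n_j)$.

*Step 3: interpolation.* Fix $t>0$. We claim that, $\mathbb P$-almost surely and uniformly over $n_j\le n\le n'\le n_{j+1}$,
$$\tau(\lfloor n't\rfloor)-\tau(\lfloor nt\rfloor)\ge t(b_{n'}-b_n)-o(a_{n_j}).\tag{8.3}$$

For i.i.d. nonnegative variables $Z_i$, the inequality $e^{-z}\le1-z+z^2/2$ gives
$$\mathrm{Prob}\Big(\sum_{i\le k}Z_i\le kE[Z_1]-x\Big)\le\exp\Big(-\frac{x^2}{2kE[Z_1^2]}\Big).$$
Apply this to the block durations truncated at $a_{n_j}$, with $k\le Cn_j^{1-1/Q}$ and $x=\zeta a_{n_j}$ for a fixed $\zeta>0$. By (8.1), the bound is $\exp(-c\zeta^2n_j^{1/Q})$. It remains summable in $j$ after a union bound over all such runs of consecutive blocks with indices in $[1,Cn_j]$.

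With (8.1) and (8.2), this shows that the left side of (8.3) is at least
$$t(n'-n)\,\mathsf m_{n_j}/\mu-o(a_{n_j}).$$
Since $n_{j+1}/n_j\to1$, Theorem 2 gives $b_{n'}-b_n=(n'-n)\mathsf m_{n_j}/\mu+o(a_{n_j})$ in each regime. This proves (8.3).

For almost every $\omega$, (8.3) holds $P_\omega$-almost surely. Let $V_n$ be the vector $(\tau(\lfloor nt_r\rfloor)-t_rb_n)_{r\le m}$. For $n_j\le n\le n_{j+1}$ we obtain, coordinate by coordinate,
$$V_{n_j}-o(a_n)\le V_n\le V_{n_{j+1}}+o(a_n).$$
We have $a_{n_{j+1}}/a_{n_j}\to1$. By Step 2, both outer vectors, divided by $a_n$, have the same limit law under $P_\omega$. This law has a continuous distribution function, so $V_n/a_n$ converges to it as well.

*Step 4: a common null set.* So far, one null set of environments serves for all rational times. To treat all times, repeat the estimate of Step 3 for runs of at most $2\zeta^3n/\mu$ blocks, working now under $P_\omega$ as follows.

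Steps 1 and 2 apply equally to any fixed finite grid of rational times. Moreover, the constants in Proposition 3 are uniform when the $t_r$ range over a bounded set. Take the grid of mesh $n_j^{-c/(2m)}$ in a compact subset of $(0,\infty)^m$. It has $O(n_j^{c/2})$ points. After doubling $Q$, the union bound in the Borel–Cantelli argument is still summable.

Thus, for almost every $\omega$ and almost every $\theta$, $E_\omega[\Phi]-\mathbb E[\Phi]\to0$ along $(n_j)$ uniformly over this grid. The annealed convergence of Step 1 holds along any convergent sequence of times.

The proof of (8.3) is uniform over all pairs of levels below $Cn_j$ whose distance is at most $n_j^{1-c''}$, for any fixed $c''\in(0,\frac12)$. The sandwich of Step 3, applied with the grid points just below and just above $(t_1,\dots,t_m)$, therefore gives the convergence for all times simultaneously. ∎

## 9. Proof of Corollary 1

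Let $\ell_n^*=\max_{k\le n}\ell(X_k)$, so that $\{\ell_n^*\ge k\}=\{\tau(k)\le n\}$. By (Q1) and the law of large numbers, $\bar{\mathbb E}[X_{\sigma_1}]=\mu\mathbf u$. Proposition 1 and the law of the iterated logarithm then give
$$|X_n-\ell_n^*\mathbf u|=O\big(\sqrt{\ell_n^*\log\log\ell_n^*}\big)\qquad\mathbb P\text{-a.s.}$$
This error is $o(\ell_n^*)$. It is also $o(a_n)$, since $\ell_n^*\le n$. It is therefore enough to study $\ell_n^*$.

If $\kappa<1$, inversion in Theorem 1 gives the finite-dimensional convergence of $n^{-\kappa}\ell^*_{\lfloor nt\rfloor}$ to $\mathcal S^{-1}(t)$. These processes are nondecreasing and the limit is continuous, so the convergence in law is locally uniform.

If $\kappa=1$, Theorem 2 gives $b_n\sim C_\alpha n\log n$. Hence $\tau(n)/(n\log n)\to C_\alpha$ in $P_\omega$-probability, and inversion gives the claim.

If $1<\kappa\le2$, then $b_k=k/v$. Fix $x\in\mathbb R$ and take $k=\lceil nv+xa_n\rceil$, so that $a_k\sim v^{1/\kappa}a_n$. Theorem 1 gives
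$$P_\omega(\ell_n^*\ge k)=P_\omega\Big(\frac{\tau(k)-k/v}{a_k}\le\frac{n-k/v}{a_k}\Big)\longrightarrow\mathrm{Prob}\big(\mathcal S(1)\le-x\,v^{-1-1/\kappa}\big).$$
This proves the third statement. ∎
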